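\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\operatorname{A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\LB}{\operatorname{LB}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title[Stable representations]{Stable representations of automorphism groups of free groups with boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

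\begin{abstract}
The braid groups embed in a tower of finite-dimensional algebras, and mapping class groups have quantum representations compatible with gluing. We show that neither phenomenon extends to the groups $\A_{n,k}$ of automorphisms of free groups with boundaries. The stable loop braid group embeds in no locally finite-dimensional algebra, over any field. Every complex representation of the groups $\A_{n,k}$ coming from an $R$-matrix, or from a symmetric tensor category of at most factorial growth, is determined up to a virtually solvable kernel by twisted Burau representations. The unitary ones have virtually abelian image.
\end{abstract}

\maketitle

\section{Introduction}

The groups $\A_{n,k}$ were defined by Wahl \cite{w} and studied by Jensen and Wahl \cite{jw} as analogues, for graphs, of the mapping class groups of surfaces with boundary.

Geometrically, an element of $\A_{n,k}$ is a homotopy class of self-equivalences of a based graph of rank $n+k$ in which $k$ disjoint circles are held fixed. The mapping class group $\Gamma_{g,k+1}$ is a subgroup of $\A_{2g,k}$.

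Algebraically, let $\A_n^k$ consist of the automorphisms of the free group on $x_1,\dots,x_n,y_1,\dots,y_k$ which preserve the conjugacy class of each $y_j$. One obtains $\A_{n,k}$ from it by adding a central subgroup $\Z^k$ of boundary twists. At one end of the family is $\Aut(F_n)$. At the other is $\A_0^k$, whose extension by the permutations of the $y_j$ is the {\em loop braid group} $\LB_k$. This is the group of motions of $k$ unlinked oriented circles in space, and it contains the braid group $B_k$.

The argument of Formanek and Procesi \cite{fp} shows that $\A_{n,k}$ is not linear when $n\ge1$ and $n+k\ge3$; see \cite{ag,h} for recent strengthenings. It needs the moves $x\mapsto xg$, which do not exist when $n=0$. Whether the loop braid groups are linear is a well-known problem (\cite[15.9]{ko}; see also \cite{am}). The braid groups are linear by theorems of Bigelow and Krammer \cite{b,k}. They are even {\em stably} linear: the Lawrence--Krammer representations are modules over the Birman--Murakami--Wenzl algebras \cite{z}, so that $B_\infty$ embeds in an increasing union of finite-dimensional algebras. The search for similar towers and for $R$-matrix representations of loop braid groups is pursued in \cite{kmrw,dmr}.

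In this paper, we solve the stable form of the linearity problem. We prove that {\em $\LB_\infty$ does not embed in any locally finite-dimensional algebra, over any field}. More precisely, given $D$, every faithful representation of $\A_0^k$ with $k$ large has a two-loop subgroup which spans an algebra of dimension greater than $D$ (Theorem~\ref{A}). We do not decide whether $\A_0^k$ is linear for a fixed $k\ge3$.

We then describe the representations which are compatible with wedge sums of graphs. Under a growth condition satisfied by all $R$-matrices, and by Deligne's interpolation categories, {\em the semisimple part of such a representation comes from twisted Burau representations} (Theorem~\ref{B}). These are the actions on $1$-cocycles of the free group with projectively finite coefficients, and they all occur. Two consequences follow. Unitary representations of this kind have virtually abelian image, so braiding loops cannot be universal for quantum computation in the way that braiding points is \cite{flw}. And no $R$-matrix representation of the groups $\A_{n,k}$ contains the Lawrence--Krammer representations, the dense Jones representations, or the $SO(3)$ quantum representations of mapping class groups, beyond finitely many of each family.

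Both proofs use the copies of a free factor which act on the remaining generators one at a time. These copies commute, and their diagonal is a fixed subgroup, however many generators there are. Comparing commuting copies with their diagonal is an idea of Formanek and Procesi. In a tower, it forces a representation in which no two copies act on the same vector. We show that such a representation cannot be faithful, by constructing a small invariant subspace. In a tensor category the opposite happens, and any number of copies act at once. This makes the copies virtually solvable. Any further semisimple factor then has more commuting conjugates than the growth condition allows.

The stable homology of $\Aut(F_n)$ was computed by Galatius \cite{g}. It is that of the symmetric groups, so the rational classes of surfaces do not extend to graphs. Our results say something similar about representations. For symmetric categories of exponential growth, the shape of Theorem~\ref{B} is suggested by Deligne's theorem \cite{d}, which we do not use.

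Section~\ref{groups} fixes notation for the groups. Section~\ref{stable} states the theorems and derives their consequences. Theorem~\ref{A} is proved in Section~\ref{nonlin} and Theorem~\ref{B} in Sections~\ref{dup} and~\ref{burau}. Section~\ref{ex} gives examples.

\section{The groups $\A_{n,k}$}\label{groups}

It is convenient to index the groups by sets. A {\em letter} is either a {\em petal} or a {\em boundary}. For a finite set $I$ of letters, let $F_I$ be the free group on $I$. Let $\A_I$ be the set of pairs $(\phi,w)$, where $\phi\in\Aut(F_I)$ and $w$ assigns to each boundary $y\in I$ an element $w_y\in F_I$ with $\phi(y)=w_y^{-1}yw_y$. It is a group under
$$(\phi,w)(\phi',w')=\big(\phi\circ\phi',\ (w_y\,\phi(w'_y))_y\big).$$
If $I$ has $n$ petals and $k$ boundaries, then $\A_I\cong\A_{n,k}$ by \cite[Prop.~2.1]{jw}, where the opposite order of composition is used. The {\em boundary twists} are the elements with $\phi=1$. We write $\A_I^\Sigma$ for the extension of $\A_I$ by the type-preserving permutations of $I$. For $I\subset J$ we regard $\A_I$ as a subgroup of $\A_J$.

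An element {\em fixes} a letter $z$ if $\phi(z)=z$ and, when $z$ is a boundary, $w_z=1$. Let $\St_I(z)\le\A_I$ be the subgroup fixing $z\in I$.

We use three homomorphisms defined on $F_I$. The inner automorphism $\iota_I(g)\in\A_I$ is $h\mapsto ghg^{-1}$, with all $w_y=g^{-1}$. For a letter $z\notin I$, the element $\kappa_z(g)$ sends $z$ to $g^{-1}zg$, with $w_z=g$ if $z$ is a boundary, and fixes the other letters. The {\em twist} $\tau_z(g)$ equals $\kappa_z(g)$ if $z$ is a boundary, and is the move $z\mapsto zg$ if $z$ is a petal.

\begin{lem}\label{rel}
Let $I\subset J$ and $g\in F_I$.
\begin{enumerate}
\item For $a\in\A_J$ and $h\in F_J$ we have $a\,\iota_J(h)\,a^{-1}=\iota_J(a(h))$. For $a\in\A_I$ and $z\notin I$ we have $a\,\tau_z(g)\,a^{-1}=\tau_z(a(g))$, and likewise for $\kappa_z$.
\item The subgroups $\iota_J(F_I)$ and $\tau_z(F_I)$, $z\in J-I$, commute with one another. The same holds with $\kappa_z$ in place of $\tau_z$, and
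$$\iota_I(g)=\iota_J(g)\prod_{z\in J-I}\kappa_z(g).$$
\item For distinct boundaries $u,y\in J-I$, the element $\tau_u(y)$ commutes with $\tau_u(g)\tau_y(g)$, and with $\tau_z(g)$ for $z\in J-I$ different from $u$ and $y$.
\item If $y\in I$ is a boundary, then $\A_I=\iota_I(F_I)\St_I(y)$.
\item If $I\cap I'=\emptyset$, then $\A_I$ and $\A_{I'}$ commute. If $I\cap I'=\{z\}$, then $\St_I(z)$ and $\St_{I'}(z)$ commute.
\end{enumerate}
\end{lem}

\begin{proof}
Each statement is read off from the multiplication rule. In the first claim of (3), both products have $w_u=yg$ and $w_y=g$. For (4), the product $\iota_I(w_y)(\phi,w)$ fixes $y$.
\end{proof}

We will also use two standard facts about a non-abelian free group. Its non-trivial normal subgroups are non-abelian free, and any finite intersection of them is non-trivial.

\section{Stable representations}\label{stable}

Let $\Omega$ be an infinite set of letters in which each type occurs infinitely often or not at all. Let $\A^\Sigma_\Omega$ be the union of the groups $\A_I^\Sigma$ over finite $I\subset\Omega$. Given a representation $\rho$, we write $E_I$ for the algebra spanned by $\rho(\A_I)$.

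\begin{defn}
A {\em stable representation} is a homomorphism $\rho$ from $\A_\Omega^\Sigma$ to the units of an algebra over a field, such that every $E_I$ is finite-dimensional.
\end{defn}

We may extend scalars, so fields will be algebraically closed. For a subgroup $\Gamma\le\A_I$, let $\overline\Gamma$ be the Zariski closure of $\rho(\Gamma)$ in $E_I^\times$. Let $\G_I$ be the identity component of $\overline{\A_I}$, and let $\A_I^\circ$ be its preimage in $\A_I$, a subgroup of finite index. Our reference for algebraic groups is \cite{bo}.

\begin{thm}\label{A}
For every $D$ there is a number $k(D)$ with the following property. Let $k\ge k(D)$, and let $\rho$ be a finite-dimensional representation of $\A_{0,k}$, over any field, whose kernel consists of boundary twists. Then $\dim E_I>D$ for some set $I$ of two letters.
\end{thm}

\begin{cor}
The group $\LB_\infty$ does not embed in the units of a locally finite-dimensional algebra. Neither does $\bigcup_k\Aut(G^{*k})$, for any non-trivial group $G$.
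\end{cor}

\begin{proof}
The groups $\A_I$ are finitely generated \cite[Thm.~7.2]{jw}, so an embedding of $\LB_\infty$ gives a stable representation. The two-letter subgroups are all conjugate, so they span algebras of the same dimension $D$. The regular representation of $E_I$ then contradicts Theorem~\ref{A} when $|I|\ge k(D)$.

For the second statement, choose $y\in G*G$ of infinite order, and let $y_j$ be its copy in the $j$th factor of $(G*G)^{*k}$. Let $(\phi,w)$ conjugate the $j$th factor by $w_{y_j}$. This gives compatible homomorphisms $\A^\Sigma_{0,k}\to\Aut(G^{*2k})$ whose kernels consist of boundary twists, and the same argument applies.
\end{proof}

For the rest of this section the field is $\C$. Let $\mathcal A$ be the groupoid whose objects are the finite ordered sets of letters of the types occurring in $\Omega$. A morphism $I\to J$ is an element of $\A_I$ followed by a type-preserving bijection. Disjoint union, which is the wedge sum of graphs, makes $\mathcal A$ symmetric monoidal.

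\begin{defn}\label{tensor}
Let $\mathcal C$ be a $\C$-linear monoidal category with finite-dimensional morphism spaces. A {\em tensor representation} is a strong monoidal functor $Z:\mathcal A\to\mathcal C$ such that tensoring on either side with any $Z(I)$ is faithful, and such that one of the following holds.
\begin{enumerate}
\item[(a)] $\mathcal C$ and $Z$ are symmetric, and the objects $Z(I)$ have duals.
\item[(b)] $\mathcal C$ is abelian, its tensor product is exact in each variable, and products of non-zero objects are non-zero. Moreover, for some constant $d$, each $Z(I)$ has length at most $d^{|I|}$.
\end{enumerate}
\end{defn}

By faithfulness, a linear combination of elements of $\A_I^\Sigma$ vanishes on $Z(I)$ exactly when it vanishes on $Z(J)$, for $J\supset I$. So $Z$ defines a stable representation.

Case (b) includes every action of the loop braid groups on the spaces $V^{\otimes k}$ by a pair of operators on $V\otimes V$, with $d=\dim V$. It also includes all monoidal functors to fusion categories. In case (b) we have $\dim E_I\le d^{2|I|}$.

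We say that a stable representation has {\em slow growth} if
$$\log\dim E_I=O(|I|^{1+\epsilon})\quad\text{for every }\epsilon>0.$$
This is automatic in case (b). It allows factorial growth, as in Deligne's categories for $\GL_t$, $O_t$ and $S_t$.

\begin{defn}
Let $\sigma:F_I\to\GL(U)$ have finite image in $\PGL(U)$. If $\Omega$ contains petals, we require $\sigma$ itself to have finite image. The stabilizer of $\sigma$ in $\A_I$ acts by precomposition on the space of cocycles $Z^1(F_I;\sigma)\cong U^I$. We call this a {\em twisted Burau representation}.
\end{defn}

The stabilizer has finite index, because $\sigma(F_I)$ has finite conjugacy classes. For $n=0$ and $\dim U=1$ these are the Gassner representations. When $\sigma$ has finite image, they come from the homology of a finite cover, as in \cite{gl}.

\begin{thm}\label{B}
Let $\rho$ be a tensor representation of slow growth and let $I\subset\Omega$ be finite.
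\begin{enumerate}
\item $\G_I$ has an algebraic representation with virtually solvable kernel whose pullback to $\A_I^\circ$ is a direct sum of subrepresentations of twisted Burau representations.
\item In case \textup{(b)}, the summands can be taken of dimension at most $d^2|I|$.
\item If the groups $\rho\tau_z(F_I)$, $z\notin I$, span semisimple algebras, then $\G_I$ is solvable.
\end{enumerate}
\end{thm}

Call $\rho$ {\em unitary} if each $E_I$ has a faithful finite-dimensional module on which $\A_I$ acts unitarily.

\begin{cor}\label{unitary}
In a unitary tensor representation of slow growth, every $\A_{n,k}^\Sigma$ has virtually abelian image.
\end{cor}

\begin{proof}
A group of unitary matrices spans a semisimple algebra, so the image is virtually solvable by (3). A virtually solvable subgroup of a compact Lie group is virtually abelian.
\end{proof}

\begin{cor}
In case \textup{(b)}, suppose that the Zariski closure of the image of some subgroup of $\A^\Sigma_{n,k}$ has $\PGL_r(\C)$ as a quotient. Then $r\le d^2(n+k)$.
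\end{cor}

\begin{proof}
By Levi's theorem, $\mathfrak{sl}_r$ embeds in the Lie algebra of $\G_I$. If $r\ge2$, it acts non-trivially on one of the summands in Theorem~\ref{B}.
\end{proof}

For the Lawrence--Krammer representation of $B_k$ one has $r=k(k-1)/2$ \cite{m}. For the dense Jones representations \cite{flw}, and for the $SO(3)$ representations of mapping class groups at a prime level at least $5$ \cite{lw}, the largest $r$ grows exponentially. So for large $k$ or large genus, these are not subquotients of the restriction of a given tensor representation of type (b).

\section{Non-linearity of the stable group}\label{nonlin}

In this section we prove Theorem~\ref{A}. All letters are boundaries. Let $\rho:\A_{0,k}\to\GL_N(K)$ have kernel consisting of boundary twists, and suppose that $\dim E_I\le D$ whenever $|I|=2$. We have to bound $k$ in terms of $D$.

Fix a set $I_0$ of two letters and a maximal torus $\mathbb T$ of $\G_{I_0}$. For $I\supset I_0$, put $F_I^\circ=\iota_I^{-1}(\A_I^\circ)$.

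\begin{defn}
A {\em model} on $I\supset I_0$ is a vector space $U$ with an algebraic homomorphism $q:\G_I\to\PGL(U)$ such that
\begin{enumerate}
\item $q\rho\iota_I$ is injective on $F_I^\circ$;
\item the $\G_I$-module $\End(U)$ is a subquotient of $\End(K^N)$, where $\G_I$ acts by conjugation.
\end{enumerate}
Let $\nu(U)$ be the number of distinct weights of $\mathbb T$ on $\End(U)$, and let $\nu(I)$ be its minimum over all models on $I$.
\end{defn}

The space $K^N$ is a model on every $I$, since $F_I^\circ$ has trivial centre. As $\mathbb T\subset E_{I_0}$, it has at most $D$ weights on $K^N$. Hence $\nu(I)\le D^2$. Also $\nu(I_0)\ge2$, because a connected group with trivial maximal torus is unipotent and so contains no non-abelian free group.

\begin{prop}\label{double}
If $I_0\subset S\subset J$ and $|J-S|>D^{2|S|}$, then $\nu(J)\ge2\nu(S)-1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{A}]
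Put $s_0=2$ and $s_{i+1}=s_i+D^{2s_i}+1$. If $k\ge s_i$, then Proposition~\ref{double} gives a set $J$ with $\nu(J)\ge2^i+1$. So we can take $k(D)=s_i$ for any $i$ with $2^i\ge D^2$.
\end{proof}

To prove the proposition, suppose that $(V,q)$ is a model on $J$ with $\nu(V)<2\nu(S)-1$. Put $T=J-S$. We call the elements of $T_+=T\sqcup\{*\}$ {\em slots}, and write $\tau_*=\iota_J$. By Lemma~\ref{rel}(2), the groups $\tau_u(F_S)$, $u\in T_+$, commute, and $\prod_u\tau_u(g)=\iota_S(g)$.

We will lift commutation relations from $\PGL(V)$ to $\GL(V)$ by the following remark. If a matrix commutes up to scalars with a connected algebraic group, then it commutes with it, because the scalars have determinant one.

Choose $F'\le F_S$ of finite index such that the Zariski closure of $\{(\rho\tau_u(g))_u: g\in F'\}$ is connected. This closure lies in $\G_J^{T_+}$, and $F'\subset F_S^\circ$. Let $\mathbb D\le\GL(V)^{T_+}$ be the preimage of its image in $\PGL(V)^{T_+}$. For $g\in\mathbb D$ write $g_u$ for its $u$th coordinate, and extend this notation linearly to the group algebra. Different coordinates commute, by the remark.

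\begin{lem}\label{orth}
There is a closed, connected, perfect subgroup $Q\le\mathbb D$ such that
\begin{enumerate}
\item the subgroup $F''$ of elements of $F'$ with a lift in $Q$ is non-trivial;
\item the augmentation ideal $\fa$ of $K[Q]$ satisfies $\fa_u\fa_v=0$ for $u\ne v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B_u\subset\End(V)$ be the algebra spanned by the $u$th coordinates of $\mathbb D$. Each composition factor of $V$ under these commuting algebras is a tensor product $\bigotimes_uU_u$ of simple $B_u$-modules. Call $U_u$ {\em large} if $F'\to\PGL(U_u)$ is injective.

By Lemma~\ref{rel}(1), $\G_S$ normalizes $B_u$. Being connected, it preserves each maximal ideal of $B_u$, so it acts on the algebra $\End(U_u)$. For $g\in F'$, the element $\iota_S(g)$ acts there as $\tau_u(g)$ does. As $F_S^\circ$ is torsion-free and contains $F'$ with finite index, a large $U_u$ is a model on $S$.

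Suppose that one composition factor has two large tensor factors $U_u$ and $U_v$. Then $\End(U_u)\otimes\End(U_v)$ is a $\G_S$-equivariant quotient of $B_uB_v$. Non-empty finite subsets $X,Y$ of a lattice satisfy $|X+Y|\ge|X|+|Y|-1$. So $\nu(V)\ge2\nu(S)-1$, contrary to our assumption. Hence each composition factor has at most one large tensor factor.

Let $\mathbb D_1\le\mathbb D$ be the subgroup acting by scalars on all the tensor factors, of all composition factors, which are not large. Let $Q$ be the last term of the derived series of its identity component. The elements of $F'$ with a lift in $\mathbb D_1$ form a finite intersection of non-trivial normal subgroups, hence a non-abelian free group. Some derived subgroup of a finite-index subgroup of it lifts to $Q$. This proves (1).

As $Q$ is perfect, it acts trivially on the factors which are not large. So for $u\neq v$ the algebra $\fa_u\fa_v$ kills every composition factor and is nilpotent. Perfectness also gives $\fa^2=\fa$, so $\fa_u\fa_v$ equals its own square. Therefore it is zero.
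\end{proof}

By (2), the map $\Delta(a)=\sum_ua_u$ is multiplicative on $\fa$. Also $g_ug_v=1+(g-1)_u+(g-1)_v$ for $g\in Q$ and $u\ne v$.

Choose $M\ge1$ such that each $\rho\tau_u(y^M)$, with $y\in T$ and $u\in T_+-\{y\}$, generates a group with connected Zariski closure. Let $t_{u,y}\in\GL(V)$ be a lift of $q\rho\tau_u(y^M)$. Lemma~\ref{rel}, Zariski density and the remark on lifting give the following relations, for $a\in\fa$ and $y,y'\in T$.
\begin{enumerate}
\item[(R1)] $t_{u,y}$ commutes with $a_v$ for $v\ne u,y$, and with $a_u+a_y$. In particular it commutes with $\Delta(a)$.
\item[(R2)] For fixed $y$, the $t_{u,y}$ commute with one another. Their product $t_y$ is a lift of $q\rho\iota_{S\cup\{y\}}(y^M)$ and commutes with every $t_{*,y'}$.
\item[(R3)] For $u\in T$, the element $t_{u,y}$ commutes with $t_{*,y'}$ if $y'\ne u$, and $t_{*,y}t_{u,y}$ commutes with $t_{*,u}$.
\end{enumerate}

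The element $\iota_{S\cup\{y\}}(y^M)$ is a product of $|S|$ commuting elements, each in a two-letter subgroup. So its image under $\rho$ has minimal polynomial of degree at most $D^{|S|}$. By condition (2) in the definition of a model, conjugation by $t_y$ on $\End(V)$ has minimal polynomial of degree at most $D^{2|S|}$. On $V\otimes\lambda$, where $\lambda\in V^*$ is an eigenvector, this conjugation is a non-zero multiple of $t_y$. Thus
\begin{equation}\label{deg}
\dim K[t_y]\le D^{2|S|}<|T|.
\end{equation}

Let $\mathbb H\le\GL(V)$ be the closed subgroup generated by the scalars, all $g_u$ with $g\in Q$, and all $t_{u,y}$. It is connected. Let $\mathbb L$ be the closed subgroup generated by the scalars, the $g_*$ and the $t_{*,y}$. By (R1) and (R3), $\mathbb L$ is normal in $\mathbb H$. Let $\Lambda\le F_J^\circ$ be the non-abelian free group generated by $F''$ and the $y^M$, $y\in T$. Then $q\rho\iota_J$ embeds $\Lambda$ in $\mathbb L/K^\times$.

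\begin{lem}\label{factor}
The $\mathbb H$-module $V$ has a composition factor $W$ such that
\begin{enumerate}
\item $\Lambda$ embeds in $\PGL(W/Y)$ for every proper $\mathbb L$-submodule $Y\subset W$;
\item there is $p\in\fa$ for which the $p_u$ act on $W$ as orthogonal idempotents with sum $1$, and $a_u=\Delta(a)p_u=p_u\Delta(a)$ on $W$ for all $a\in\fa$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements of $\Lambda$ acting by scalars on all composition factors form a solvable normal subgroup, which must be trivial. So $\Lambda$ embeds in $\PGL(W)$ for one factor $W$. By Clifford's theorem, $W$ is a semisimple $\mathbb L$-module and $\mathbb H$ permutes its isotypic components transitively. As $\mathbb H$ is connected, $W$ is isotypic. This gives (1).

Let $\mathfrak b$ be the image of $\fa$ in $\End(W)^{T_+}$, and let $\fr$ be its radical. We have $(ab)_u=\Delta(a)b_u$ and $\mathfrak b^2=\mathfrak b$, so
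$$\textstyle\sum_u\mathfrak b_uW=\Delta(\mathfrak b)W.$$
The left side is invariant under all $g_u$, and the right side under all $t_{u,y}$. The subspace is non-zero because $F''$ acts non-trivially, so it is $W$. It follows that
$$\textstyle\sum_u\fr_uW=\sum_u\fr_u\mathfrak b_uW=\Delta(\fr)W.$$
This subspace is $\mathbb H$-invariant for the same reason, and it is proper because $\Delta(\fr)$ is nilpotent. So $\fr=0$, and $\mathfrak b$ has a unit. Any $p\in\fa$ mapping to the unit satisfies (2).
\end{proof}

From now on all operators act on $W$. Choose $z\in T$ with $\dim p_zW\le\dim W/|T|$, and put $s=t_{*,z}$.

\begin{lem}\label{sub}
There is a proper $\mathbb L$-submodule $Y\subset W$, invariant under $p_*$ and $\Delta(\fa)$, which contains the image of $p_*s^i(1-p_*)s^jp_*$ for all $i,j\ge0$.
\end{lem}

\begin{proof}
Put $R=K[t_z]$ and $e=1-p_z$. Let $u,v$ be distinct slots other than $z$. By (R1), $p_u$ commutes with every factor of $t_z$ except $t_{u,z}$, and $p_v$ commutes with $t_{u,z}$. Hence
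\begin{equation}\label{diag}
p_uRp_v=0.
\end{equation}
For $f,f'\in R$ define
$$\delta(f,f')=efp_zf'e=eff'e-efef'e.$$
By \eqref{diag}, this operator commutes with every $p_v$, and for $v\ne z$
\begin{equation}\label{comp}
p_v\,\delta(f,f')=p_vff'p_v-p_vfp_vf'p_v.
\end{equation}
Let $Y'$ be the sum of the images of all the $\delta(f,f')$, and put $Y=RY'$. Then $Y\subset Rp_zW$, so $Y\ne W$ by \eqref{deg} and the choice of $z$.

The operators $\Delta(a)$, and $t_{*,y}$ for $y\ne z$, commute with $R$ and with $p_z$. So they preserve $Y$. Expanding the definition gives
$$ef''e\,\delta(f,f')=\delta(f''f,f')-\delta(f'',ff')+\delta(f'',f)\,ef'e.$$
Hence $eY=Y'$, and $p_*Y=p_*Y'\subset Y$. So $Y$ is also preserved by $g_*=1+\Delta(g-1)p_*$ for $g\in Q$.

It remains to consider $s$. It commutes with $R$, so it is enough to show that $sp_vY'\subset Y$ for each $v\ne z$. By \eqref{comp}, the operator $t_{u,z}$ commutes with $p_v\delta(f,f')$ whenever $u\ne v$, and therefore preserves $p_vY'$. This settles the case $v\ne*$. For $v=*$, write $s=t_zc$, where $c$ is the product of the $t_{u,z}^{-1}$ with $u\ne*$. Then $sp_*Y'=t_zp_*Y'\subset Y$.

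Finally, $c$ commutes with $p_*$ and $R$. So \eqref{comp} gives
$$p_*s^i(1-p_*)s^jp_*=p_*\,\delta(t_z^i,t_z^j)\,c^{i+j},$$
whose image lies in $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{double}]
In $W'=W/Y$ consider the subspaces
$$X_2=K[s]\,p_*W',\qquad X_1=K[s]\,(1-p_*)X_2.$$
We have $X_1\subset X_2=X_1+p_*W'$, and $p_*X_1=0$ by Lemma~\ref{sub}. So the filtration $0\subset X_1\subset X_2\subset W'$ is preserved by $s$, $p_*$ and $\Delta(\fa)$. The idempotent $p_*$ acts on its three quotients as $0$, $1$ and $0$. Since $s$ commutes with $\Delta(\fa)$, it commutes with $g_*=1+\Delta(g-1)p_*$ on each quotient, for all $g\in Q$.

Take $1\ne h\in F''$. The elements $h$ and $z^M$ generate a free subgroup of rank two in $\Lambda$. We have just shown that its commutator subgroup acts unipotently on $W'$. This contradicts Lemma~\ref{factor}(1).
\end{proof}

\section{Duplication}\label{dup}

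In this section and the next, $\rho$ is a tensor representation. We use this hypothesis only through the following proposition.

Let $I,J_1,\dots,J_p\subset\Omega$ be disjoint finite sets, with type-preserving bijections $J_1\to J_i$. An element $e\in E_{I\cup J_1}$ then has copies $e_i\in E_{I\cup J_i}$, obtained by relabelling.

\begin{prop}\label{D}
If $e$ is a non-zero idempotent and its copies commute, then $e_1\cdots e_p\ne0$.
\end{prop}

\begin{proof}
Put $X=Z(I)$ and $Y=Z(J_1)$, so that the $e_i$ act on $X\otimes Y^{\otimes p}$. We may assume $p\ge2$.

In case (a), let $s$ exchange the last two copies of $Y$, and let $\tr$ be the partial trace over the last one. We have $e_ps=se_{p-1}$ and $\tr(s)=1$. Therefore
$$\tr(e_1\cdots e_p\,s)=e_1\cdots e_{p-1}\tr(s)\,e_{p-1}=e_1\cdots e_{p-1},$$
and the result follows by induction.

In case (b), enlarge the $J_i$ so that each has at least as many letters of each type as $I$. Let $\ell_m$ be the length of $Y^{\otimes m}$. It grows at most exponentially, so there is a constant $c$ with $\ell_{m+1}\le c\,\ell_{m-1}$ for infinitely many $m$. Choose such an $m\ge cp$, and take $m$ copies of $e$.

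Tensoring with a non-zero object does not decrease length. So $X\otimes Y^{\otimes m}$ has length at most $\ell_{m+1}$, while the image of each $e_i$ has length at least $\ell_{m-1}$. Decompose $X\otimes Y^{\otimes m}$ into summands on which each $e_i$ is $0$ or $1$. Averaging with respect to length, we find a non-zero summand on which at least $m/c\ge p$ of the $e_i$ are $1$. After relabelling, these include $e_1,\dots,e_p$.
\end{proof}

Let $B$ be a finite-dimensional algebra and $\pi$ a simple $B$-module. Choose an idempotent $e_\pi\in B$ acting as $1$ on $\pi$ and as $0$ on the other simple modules.

\begin{lem}\label{power}
Suppose that an algebra is generated by $p$ commuting copies of $B$, and that the product of the $p$ copies of $e_\pi$ is non-zero. Then the algebra maps onto $\End(\pi)^{\otimes p}$, each copy of $B$ mapping to its own tensor factor.
\end{lem}

\begin{proof}
A non-zero idempotent acts non-trivially on some simple module. This module is a tensor product of simple $B$-modules, and each of them must be $\pi$.
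\end{proof}

For $z\notin I$, let $B_{I,z}$ be the algebra spanned by $\rho\tau_z(F_I)$. We regard its modules as representations of $F_I$.

\begin{prop}\label{twist}
Every simple $B_{I,z}$-module $\pi$ has finite image in $\PGL(\pi)$. If $\Omega$ contains petals, it has finite image in $\GL(\pi)$. It satisfies $\pi\circ a=\pi$ for all $a\in\A_I^\circ$. In case \textup{(b)}, $\dim\pi\le d$.
\end{prop}

\begin{proof}
Take letters $z_1,\dots,z_p\notin I$ of the same type as $z$. The algebras $B_{I,z_i}$ commute. By Proposition~\ref{D} and Lemma~\ref{power}, the algebra which they generate maps onto $\End(\pi)^{\otimes p}$. In case (b) this gives $(\dim\pi)^{2p}\le d^{2(|I|+p)}$ for all $p$, so $\dim\pi\le d$.

Let $g\in F_I$, and let $u$ be conjugation by $\pi(g)$ on $\End(\pi)$. By Lemma~\ref{rel}(1), conjugation by $\rho\iota_I(g)$ induces $u^{\otimes p}$ on $\End(\pi)^{\otimes p}$. As $E_I$ is finite-dimensional, the operators $u^{\otimes p}$ all satisfy one non-zero polynomial. So the eigenvalues of $u$ are roots of unity. Moreover $u$ is semisimple, since otherwise $u^{\otimes p}$ would have a Jordan block of size greater than $p$. Thus the image of $F_I$ in $\PGL(\pi)$ is a finitely generated torsion group. It is finite by Schur's theorem.

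The connected group $\G_I$ normalizes $B_{I,z}$, so it acts on $\End(\pi)$ through a homomorphism to $\PGL(\pi)$. Its image normalizes the finite group just found. That group has finite centralizer by irreducibility, and hence finite normalizer. So $\G_I$ acts trivially, which means that $\pi\circ a=\pi$ for $a\in\A_I^\circ$.

Suppose that $I$ contains two petals. For every letter $v\in I$ there is a petal $x\ne v$, and a move $x\mapsto xv^m$ with $m>0$ in $\A_I^\circ$. So $\pi(v)$ has finite order. Then $\det\pi$ has finite image, and so does $\pi$. If $\Omega$ contains petals, the general case follows by enlarging $I$: every simple module of a subalgebra is a composition factor of a simple module of the larger algebra.
\end{proof}

In particular, the groups $\rho\tau_z(F_I)$ are virtually solvable. This did not use slow growth.

\section{Twisted Burau representations}\label{burau}

Let $C_I\le\overline{\A_I}$ be the subgroup centralizing $B_{I,z}$ for all $z\notin I$. By relabelling, it is enough to check one $z$ of each type. Let $H_I$ be the last term of the derived series of the identity component of $C_I$. It is connected, perfect and normal in $\overline{\A_I}$.

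If $I\subset I'$, then $H_I\subset H_{I'}$. Indeed, $\tau_z(F_{I'})$ is generated by $\tau_z(F_I)$ together with elements which commute with $\A_I$.

\begin{lem}\label{overlap}
If $I\cap I'$ consists of a single boundary $y$, then $H_I$ and $H_{I'}$ commute.
\end{lem}

\begin{proof}
Put $J=I\cup I'$ and $\kappa=\prod_{z\in J-I}\kappa_z$. Consider the groups
$$\mathbb F=\overline{\iota_J(F_I)},\qquad \mathbb K=\overline{\kappa(F_I)},\qquad \mathbb S=\overline{\St_I(y)},\qquad \mathbb N=\mathbb F\cap\overline{\A_I}.$$
For a petal $z$, the homomorphism $\kappa_z$ is the product of $\tau_z$ and its conjugate by the inversion of $z$. These two commute, and the inversion commutes with $\A_I$. So $\mathbb K$ is virtually solvable and is centralized by $H_I$. By Lemma~\ref{rel}, $\mathbb F$ and $\mathbb K$ commute, $\mathbb S$ normalizes both, and $\overline{\A_I}\subset\mathbb F\,\mathbb K\,\mathbb S$.

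Let $\mathbb S_1\le\mathbb S$ consist of the elements acting on $\mathbb K$ by inner automorphisms, and $\mathbb S_0$ of those acting trivially. Then $H_I\subset\mathbb F\,\mathbb K\,\mathbb S_1$. The subgroup $\mathbb F\,\mathbb S_0$ is normal in this group. The quotient is an extension of a quotient of $\mathbb S_1/\mathbb S_0$ by a quotient of $\mathbb K$, and both are virtually solvable. As $H_I$ is perfect and has no proper subgroup of finite index, $H_I\subset\mathbb F\,\mathbb S_0$. Hence
$$H_I\subset\mathbb N\,\mathbb S.$$
The group $\mathbb N$ is normal in $\overline{\A_I}$ and is centralized by $\mathbb K$, so $\iota_J(F_I)$ normalizes it by Lemma~\ref{rel}(2). For $z\in J-I$, the element $\iota_J(z)$ commutes with $\A_I$ and so centralizes $\mathbb N$.

Define $\mathbb F'$, $\mathbb S'$ and $\mathbb N'$ in the same way from $I'$. By parts (1) and (5) of Lemma~\ref{rel}, $\mathbb S'$ commutes with $\mathbb F$ and with $\mathbb S$, hence with $H_I$. Similarly, $\mathbb S$ commutes with $\mathbb N'$. The group $\iota_J(F_I)$ normalizes $\mathbb N'$, and all its letters other than $y$ act trivially. So $\mathbb F\,\mathbb S$ acts on $\mathbb N'$ through an abelian group, and its perfect subgroup $H_I$ acts trivially. Thus $H_I$ commutes with $\mathbb N'\,\mathbb S'$, which contains $H_{I'}$.
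\end{proof}

\begin{prop}\label{trivial}
If $\rho$ has slow growth, then $H_I=1$.
\end{prop}

\begin{proof}
Form $I^+$ from $I$ by adding a new petal $x'$ for each petal $x\in I$. Let $\theta\in\A_{I^+}$ send each $x$ to $xx'$ and fix the other letters. Put $H=\rho(\theta)H_I\rho(\theta)^{-1}\subset H_{I^+}$.

We claim that $H\subset\overline{\St_{I^+}(v)}$ for every petal $v\in I^+$. For $v=x'$ this holds because $\theta$ and $\A_I$ fix $x'$. For $v=x$, let $\psi$ send $x'$ to $x(x')^{-1}$ and fix the other letters. It is the product of $\tau_{x'}(x^{-1})$ and the inversion of $x'$, so it centralizes $H_I$. Hence $H$ is also the conjugate of $H_I$ by $\theta\psi$. As $\theta\psi(x')=x$, the claim follows.

By the claim, Lemma~\ref{rel}(5) and Lemma~\ref{overlap}, two relabelled copies of $H$ commute whenever their sets of letters have at most one letter in common.

Suppose that $H\ne1$. Being perfect, $H$ is not triangularizable, so the algebra $B$ which it spans has a simple module $\pi$ with $\dim\pi\ge2$. Number the letters of $I^+$ from $1$ to $m$. Here $m\ge2$, as $\A_{I^+}$ is not abelian.

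Consider the grid $[p]^m$, where $[p]=\{1,\dots,p\}$. To each line in the $j$th coordinate direction assign its own letter, of the same type as the $j$th letter of $I^+$. This uses $mp^{m-1}$ letters. The $m$ lines through a point $v$ determine copies $B_v$ of $B$ and $e_v$ of $e_\pi$. Two points lie on at most one common line, so the $B_v$ commute.

Let $f_j$ be the product of the $e_v$ over $v\in[p]^j\times\{1\}^{m-j}$. Then $f_{j+1}$ is the product of $p$ commuting copies of the idempotent $f_j$, one for each value of the $(j+1)$st coordinate. These copies share the lines in direction $j+1$ and have no other letter in common. By Proposition~\ref{D} and induction, $f_m\ne0$.

By Lemma~\ref{power}, some set $J$ of $mp^{m-1}$ letters has $\dim E_J\ge4^{p^m}$. As $p\to\infty$, this contradicts slow growth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{trivial}, $C_I$ is virtually solvable. Let $B=B_{I,z}$, with radical $\fr$. By Proposition~\ref{twist}, $\G_I$ acts trivially on $B/\fr$. If all the algebras $B_{I,z}$ are semisimple, then $\G_I\subset C_I$. This proves (3).

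For simple $B$-modules $\pi$ and $\pi'$, let $\mathcal D(\pi,\pi')$ be the space of derivations from $B$ to the bimodule $\Hom(\pi',\pi)$. The group $\G_I$ acts algebraically on it by precomposition. Let $\sigma=\pi\otimes(\pi')^*$. A derivation $\partial$ gives a cocycle
$$g\longmapsto\partial(\rho\tau_z(g))\,\pi'(g)^{-1}.$$
This defines an $\A_I^\circ$-equivariant embedding $\mathcal D(\pi,\pi')\hookrightarrow Z^1(F_I;\sigma)$. By Proposition~\ref{twist}, the target is a twisted Burau representation, and in case (b) it has dimension at most $d^2|I|$.

Let $\beta$ be the sum of the $\mathcal D(\pi,\pi')$, over all $\pi,\pi'$ and one letter $z$ of each type. By Wedderburn's principal theorem, $B/\fr^2$ is the sum of a semisimple subalgebra and $\fr/\fr^2$. The projection $B\to\fr/\fr^2$ is then a derivation, and its target is a direct sum of bimodules $\Hom(\pi',\pi)$. So an element of $\ker\beta$ preserves this projection. It therefore acts trivially on $B/\fr^2$, and unipotently on $B$. Hence $\ker\beta/(\ker\beta\cap C_I)$ is nilpotent, and $\ker\beta$ is virtually solvable. This proves (1) and (2).
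\end{proof}

\section{Examples}\label{ex}

The list in Theorem~\ref{B} cannot be shortened. The construction below combines two familiar ones: the permutation representations on homomorphisms to a finite group, and the exterior algebra of the Burau representation (compare \cite{kmrw,dmr}).

\begin{prop}
Every twisted Burau representation is a direct summand of the restriction of a tensor representation with values in finite-dimensional vector spaces.
\end{prop}

\begin{proof}
Let $G=\sigma(F_I)\subset\GL(U)$. If $\Omega$ contains petals, put $P=G$. Otherwise let $P$ be the union of the conjugacy classes of the $\sigma(y)$, $y\in I$. In both cases $P$ is finite. Define
$$Z(J)=\bigoplus_s\Lambda^*Z^1(F_J;s),$$
where $s$ runs over the homomorphisms $F_J\to G$ sending every letter into $P$. This is functorial on $\mathcal A$. Both $s$ and a cocycle can be prescribed freely on the letters, so $Z(J\sqcup J')\cong Z(J)\otimes Z(J')$ naturally and associatively. The summand of $Z(I)$ with $s=\sigma$ and exterior degree one is the given representation.
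\end{proof}

Finally, Proposition~\ref{D} alone does not imply Theorem~\ref{B}, so the proof needs some bound on growth. Let $\Omega$ consist of boundaries. The group $\A_0^2$ is free of rank two; choose a homomorphism from it to $SU(2)$ with dense image. For each ordered pair of letters, forgetting the other letters then gives an action of $\A_I$ on $\C^2$. The tensor product over all pairs, with permutations acting on the factors, is a unitary stable representation with $\dim E_I\le4^{|I|^2}$. It satisfies Proposition~\ref{D}, by averaging with respect to the normalized trace. Its image is not virtually abelian, so the conclusion of Corollary~\ref{unitary} fails for it.

\end{document}
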